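\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\newcommand{\Exact}{\mathsf{Exact}\text{-}\mathsf{CSP}}
\newcommand{\CUT}{\mathsf{CUT}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\seg}{\operatorname{seg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}

\title{Degree Characterizes the Multi-Pass Streaming Complexity\\ of Exact CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

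\begin{document}
\maketitle

\begin{abstract}
For a fixed finite relation $R$ of arity $k$, the problem $\Exact(R)$ asks how many constraints in a stream of $R$-constraints on $n$ variables can be satisfied at once.

Brakensiek, Putterman, Sharma, and Velusamy (2026) placed its one-pass space complexity between $\Omega(n^d)$ and $O(n^d\log n)$, where $d\ge1$ is the degree of the core of $R$. They left the multi-pass case open. Kol, Paramonov, Saxena, and Yu (ITCS 2023) had obtained constant-pass lower bounds for Boolean predicates with literals and for Max-Cut.

We prove the multi-pass lower bound for every relation over every finite domain, and we close the logarithmic gap. On streams of length $m$, where $n^d\le m\le n^{O(1)}$, every randomized $p$-pass algorithm needs $\Omega(n^d\log(2m/n^d)/p)$ bits. One deterministic pass with $O(n^d\log(2m/n^d))$ bits suffices. On simple instances, the complexity for any constant number of passes is $\Theta(n^d)$ if $d=k$ and $\Theta(n^d\log n)$ if $d<k$. The main tool is a structure theorem that lets a single core relation simulate negation on the values responsible for its degree.
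\end{abstract}

\section{Introduction}

A relation $R\subseteq D^k$ over a finite domain $D$ defines a constraint satisfaction problem (CSP), in which each constraint asks that a given $k$-tuple of variables take a value in $R$. We study $\Exact(R)$, the task of computing the largest number of constraints that one assignment can satisfy. Max-Cut, Max-DiCut, Max-$q$-Cut, and Max-Set-Splitting with sets of a fixed size are all of this form. In the streaming model, an algorithm reads the constraints in order, possibly several times, and is charged for its memory.

Much of the work on streaming CSPs concerns approximation, from the Max-Cut lower bound of Kapralov, Khanna, and Sudan~\cite{KKS15} to the multi-pass dichotomy of Fei, Minzer, and Wang~\cite{FMW26}. One-pass satisfiability has also been characterized up to polylogarithmic factors, under insertions~\cite{SV26,BPSV26} and, for Boolean relations, under deletions~\cite{BSV26}.

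For exact optimization, Kol, Paramonov, Saxena, and Yu~\cite{KPSY23} considered Boolean predicates applied to literals and constants. They showed that a predicate of polynomial degree $d$ has constant-pass complexity $\widetilde\Theta(n^d)$. They also proved a constant-pass $\Omega(n^2)$ bound for Max-Cut. Brakensiek, Putterman, Sharma, and Velusamy~\cite{BPSV26} then treated arbitrary finite relations without literals. There the relevant parameter is the degree $d$ of the \emph{core} of $R$, the smallest subrelation onto which $R$ retracts. On simple instances, in which no constraint is repeated, they proved one-pass bounds of $\Omega(n^d)$ and $O(n^d\log n)$.

Their lower bound is a reduction from the Index problem, which becomes easy once a second pass is allowed. They proposed the multi-pass case as a direction for future work~\cite[Section~2.4]{BPSV26}. Together with the gap between their two bounds, this raises the following question.
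\begin{center}
\emph{How much space does $\Exact(R)$ need, and can further passes reduce it?}
\end{center}

\subsection{Our Results}

We determine the answer up to a constant factor, for every relation and every constant number of passes. The lower bound holds for any number of passes. Below, $d$ is the degree of $\core(R)$. We assume $d\ge1$, since otherwise the optimum is always zero or always the number of constraints.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
On streams of at most $m$ constraints, where $n^d\le m\le n^{O(1)}$, every randomized $p$-pass algorithm for $\Exact(R)$ uses
\[
\Omega\!\left(\frac{n^d\log(2m/n^d)}{p}\right)
\]
bits. When $m\le n^k$, this holds on simple instances. A deterministic one-pass algorithm uses $O(n^d\log(2m/n^d))$ bits.
\end{theorem}

A simple instance has at most $n^k$ constraints. Taking $m=n^k$ therefore settles the setting of~\cite[Theorem~7.1]{BPSV26}.

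\begin{corollary}
For every constant $p\ge1$, the deterministic and randomized $p$-pass space complexities of $\Exact(R)$ on simple instances are $\Theta(n^d)$ if $d=k$, and $\Theta(n^d\log n)$ if $d<k$.
\end{corollary}

For example, Max-DiCut and Max-$q$-Cut have constant-pass complexity $\Theta(n^2)$ on simple instances. The Boolean not-all-equal relation of arity three has complexity $\Theta(n^2\log n)$ on simple instances. So does Max-Cut on multigraphs with $n^{2.01}$ edges.

\paragraph{Switches.}
The proof uses pairs of domain values, which we call \emph{switches}, between which a variable can be left free to choose. We show that the degree of a core is always witnessed on switches, and that the bit stored in such a switch can be copied and negated. This takes the place of literals.

\section{Technical overview}

As in~\cite{BPSV26}, we pass to the core and use large blocks of variables to simulate constants. In their reduction, Bob then pins the whole assignment. We reduce from set disjointness, where neither player knows which assignment matters. The optimum has to search for it, so our gadgets must leave many assignments tied and exclude all the others.

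\subsection{Switches and negation}

A switch is an ordered pair $(a,b)$ such that some sum of constraints on one variable and constants is maximized exactly at $a$ and $b$. A variable confined to a switch stores a bit, with $a$ read as $0$ and $b$ as $1$. Two switches \emph{attract} if some constraint, viewed as a function of their two bits, has a positive quadratic coefficient. Such a constraint can be used to copy a bit from one switch to the other.

\begin{example}
For $\CUT=\{(0,1),(1,0)\}$, the switches are $(0,1)$ and $(1,0)$. Let the bits $u$ and $v$ be stored in these two switches. A $\CUT$-constraint between the two variables has value $1-u-v+2uv$, so the switches attract. Copying a bit from a switch to its reverse amounts to negation.
\end{example}

For a general relation, it is not enough to have negation on some pair of values. The part of degree $d$ might involve only values on which the problem is easy. Section~\ref{sec:switches} shows that this cannot happen. If a class of interacting switches does not support negation, an extremal argument produces a constant tuple in $R$, and a core with at least two values has no such tuple.

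\subsection{Embedding polynomials}

Section~\ref{sec:embedding} encodes the maximum of an arbitrary degree-$d$ polynomial over sparse Boolean vectors. The unknowns are arranged in registers of length $N=\Theta(n)$. In the simplest case, each register may contain at most one $1$.

The difficulty is that a simple instance has only $O(N^{k-2})$ constraints on any pair of variables. When $d=k$, an assignment that activates $s$ unknowns may gain on the order of $s^2N^{k-2}$ from the polynomial. It must therefore be penalized on $\Omega(s^2)$ pairs. We store a register as a nonincreasing string of bits, read the unknowns as differences of neighboring bits, and penalize every inversion. A string that is not monotone and changes value $s$ times has $\Omega(s^2)$ inversions, as required.

\subsection{The logarithmic factor}

Coefficients in $\{0,1\}$ encode disjointness on $N^d$ elements. To gain a logarithmic factor, we must let the optimum read any binary digit of a larger coefficient, while still using $O(N)$ variables. Suppose Alice holds numbers $a_1,\ldots,a_L$. For any guess $v$ and position $j$,
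\[
\max_{y\in\{-1,0,1\}^L:\ y_j=0}\ \sum_t(a_t-v)y_t\;-\;\sum_t|a_t-v|\;=\;-|a_j-v|.
\]
The second sum does not depend on $j$, so Alice can supply it with one coefficient for each guess. The optimum can thus guess $a_j$, verify the guess, and test a digit of it.

\subsection{Relation to prior work}

The reduction to the core and the block gadget in Section~\ref{sec:constants} are from~\cite{BPSV26}. Our upper bound is the coefficient-table algorithm of~\cite{KPSY23,BPSV26} with a variable-length encoding. Over the Boolean domain, the idea of expressing degree-$d$ polynomials by constraints on literals appears in~\cite{KPSY23} and in the work of Jansen and W{\l}odarczyk on compression~\cite{JW20}. The gain of a logarithmic factor per coefficient is analogous to Maass's superlinear bound on the VC dimension of threshold networks~\cite{Maa94}.

Graphs on pairs of domain values are a standard tool for valued CSPs~\cite{KZ13,TZ16}, and our switches are in that tradition. Max-CSP over a single relation is known to be either trivial or NP-hard; see Jonsson, Krokhin, and Kuivinen~\cite{JKK09}. Our structure theorem shows in addition that the source of hardness is connected to the part of top degree.

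This step must use the fact that there is only one relation. The language consisting of Boolean equality and the two constants is a core of degree two, and its optimization problem is minimum $s$--$t$ cut. On simple graphs, that problem can be solved in two passes with $\widetilde O(n^{5/3})$ space~\cite{RSW18,ACK19}.

\section{Preliminaries}

\subsection{CSPs and streaming space}

Fix $R\subseteq D^k$. An \emph{$R$-instance} $I$ is a multiset of constraints $R(x_{i_1},\ldots,x_{i_k})$, and $\OPT(I)$ is the largest number of them satisfied by one assignment. The instance is \emph{simple} if no ordered tuple of variables occurs twice. The relation is \emph{symmetric} if it is invariant under permuting coordinates. We write $+$ for the union of multisets.

A $p$-pass algorithm knows $n$ and a bound $m$ on the number of constraints. It reads the same stream $p$ times and must output $\OPT(I)$ with probability at least $2/3$. Space is measured in bits, and time is unrestricted. Hidden constants may depend on $R$, and logarithms are binary.

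It is convenient to allow constants at first. A \emph{term} is an $R$-constraint in which some coordinates may hold elements of $D$, while the others, at least one, hold distinct variables. Its \emph{support} is its set of variables, and it is \emph{unary} if it has one variable. A \emph{formula} $\Phi$ is a multiset of terms, and $\OPT(\Phi)$ is defined as for instances.

\subsection{Cores and degree}

An \emph{endomorphism} of $R$ is a map $\pi:D\to D$ with $\pi(R)\subseteq R$. A bijective one is an \emph{automorphism}, and it preserves both $R$ and its complement. The relation is a \emph{core} if all its endomorphisms are automorphisms. Restricting $R$ to the image of an idempotent endomorphism of smallest image gives a core, denoted $\core(R)$. It is symmetric whenever $R$ is.

Let $f=\one_R$. The \emph{degree} of $R$ is the least $d$ such that $f$ is a sum of real functions of at most $d$ coordinates each. For a pair $\eps=(a,b)\in D^2$ and a coordinate $i$, put
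\[
\partial^i_\eps f=f|_{x_i=b}-f|_{x_i=a},
\]
which is a function of the remaining coordinates. Differences in distinct coordinates commute.

\begin{fact}[{\cite[Lemmas 4.3, 4.5, and 7.4]{BPSV26}}]\label{fact:core}
The following hold.
\begin{enumerate}
\item Replacing $R$ by $\core(R)$ in every constraint of an instance preserves its optimum.
\item If $R$ is a core and $a\ne b$, then some tuple of $R$ leaves $R$ when one of its entries is changed from $a$ to $b$.
\item If $R$ has degree $d\ge1$, then $\partial^{i_1}_{\eps_1}\cdots\partial^{i_d}_{\eps_d}f\not\equiv0$ for some distinct coordinates $i_1,\ldots,i_d$ and some pairs $\eps_1,\ldots,\eps_d$.
\end{enumerate}
\end{fact}

In Sections~\ref{sec:switches}--\ref{sec:constants}, $R$ is a core of degree $d\ge1$. Then $R$ is nonempty and $|D|\ge2$. Moreover, $R$ contains no constant tuple $(a,\ldots,a)$, since the constant map to $a$ would be an endomorphism. In particular, $k\ge2$.

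\subsection{Communication complexity}

\begin{fact}[Set disjointness~\cite{KS92,Raz92}]\label{fact:disj}
Suppose Alice holds $A_1\subseteq U$ and Bob holds $A_2\subseteq U$. Every public-coin protocol that decides whether $A_1\cap A_2=\varnothing$ with error at most $1/3$ communicates $\Omega(|U|)$ bits, regardless of the number of rounds.
\end{fact}

\section{Switches in a Core}\label{sec:switches}

A \emph{context} $\tau=(i,y)$ consists of a coordinate $i$ and values $y$ for all other coordinates. Let $f_\tau(a)$ be the value of $f$ on the tuple obtained by putting $a$ in coordinate $i$. Thus the functions $f_\tau$ are the values of unary terms. Define
\[
\cC(a)=\{\tau:f_\tau(a)=1\}\qquad\text{and}\qquad\nu(a,b)=|\cC(a)\cap\cC(b)|.
\]
Fact~\ref{fact:core}(ii) says that $\cC(a)\not\subseteq\cC(b)$ whenever $a\ne b$.

An ordered pair $\eps=(a,b)$ of distinct values is a \emph{switch} if some nonnegative integer combination of the $f_\tau$ has $\{a,b\}$ as its exact set of maximizers. Its \emph{reverse} $\bar\eps=(b,a)$ is then also a switch. Two switches $\eps,\eps'$ \emph{interact} if $\partial^i_\eps\partial^j_{\eps'}f$ takes a nonzero value for some $i\ne j$. They \emph{attract} if it takes a positive value for some $i\ne j$. Both relations are symmetric.

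\begin{theorem}[Structure of switches]\label{thm:structure}
We have $d\ge2$, and there is a set $\cE$ of switches, closed under reversal, with the following properties.
\begin{enumerate}
\item The graph on $\cE$ that joins attracting switches is connected.
\item $\partial^{i_1}_{\eps_1}\cdots\partial^{i_d}_{\eps_d}f\not\equiv0$ for some distinct coordinates $i_1,\ldots,i_d$ and some $\eps_1,\ldots,\eps_d\in\cE$.
\end{enumerate}
\end{theorem}

We first show that one can always move toward a given value along a switch.

\begin{lemma}\label{lem:move}
If $\tau\in\cC(b)\setminus\cC(a)$, then there is a switch $(a,u)$ with $\tau\in\cC(u)$ and $\nu(u,b)>\nu(a,b)$. Consequently, any two values are joined by a path of switches.
\end{lemma}

\begin{proof}
Weight the contexts by distinct powers of two, giving the largest weights to those in $\cC(a)$. Let $\varphi(c)$ be the weight of $\cC(c)$. The sets $\cC(c)$ are distinct, so $\varphi$ is injective. Each $c\ne a$ misses a context of $\cC(a)$, and this context outweighs all contexts outside $\cC(a)$ together. Hence $a$ is the unique maximizer of $\varphi$.

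Let $D'=\{c:\cC(c)\supseteq\cC(a)\cap\cC(b)\}$, which contains $a$ and $b$. Among the $c\in D'$ with $f_\tau(c)=1$, let $u$ maximize $\varphi$. On $D'$, the function $\varphi+(\varphi(a)-\varphi(u))f_\tau$ is maximized exactly at $a$ and $u$. Adding a large multiple of $\sum_{\tau'\in\cC(a)\cap\cC(b)}f_{\tau'}$ excludes all values outside $D'$. Thus $(a,u)$ is a switch. The set $\cC(u)\cap\cC(b)$ contains $\cC(a)\cap\cC(b)$ and also $\tau$, so $\nu(u,b)>\nu(a,b)$.

A suitable $\tau$ exists as long as $a\ne b$. Since $\nu$ is bounded, repeating this step leads from $a$ to $b$.
\end{proof}

A \emph{class} of switches is a class of the equivalence relation generated by interaction and reversal. The next lemma provides negation.

\begin{lemma}\label{lem:reverse}
Every class contains a switch that attracts its own reverse.
\end{lemma}

\begin{proof}
Suppose that a class $\cE$ contains no such switch. Write $\langle c\rangle$ for the set of values reachable from $c$ along switches outside $\cE$. These sets partition $D$. For $\eps=(a,u)\in\cE$ and any coordinate $i$, the function $\partial^i_\eps f$ has two properties.
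\begin{enumerate}[label=(P\arabic*)]
\item It is unchanged when an entry $c$ is replaced by a value in $\langle c\rangle$. Indeed, $\eps$ interacts with no switch outside $\cE$.
\item It does not decrease when an entry is changed from $a$ to $u$. Indeed, $\eps$ does not attract $\bar\eps$.
\end{enumerate}
This function is at most $1$. Wherever it equals $1$, putting $u$ in coordinate $i$ gives a tuple of $R$.

Take any $(a,u)\in\cE$ and a context $(i,y)\in\cC(u)\setminus\cC(a)$, and renumber the coordinates so that $i=1$. By (P1), $\{u\}\times\langle y_2\rangle\times\cdots\times\langle y_k\rangle\subseteq R$. Let $j\ge1$ be the largest integer such that
\[
\{c\}^j\times\langle c_{j+1}\rangle\times\cdots\times\langle c_k\rangle\subseteq R
\]
for some values $c,c_{j+1},\ldots,c_k$, and fix such values. Since $R$ has no constant tuple, $j<k$. Put $Z=\langle c_{j+2}\rangle\times\cdots\times\langle c_k\rangle$, which consists of the empty tuple if $j+1=k$.

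Call a pair of values $(a,b)$ \emph{good} if $X_1\times\cdots\times X_{j+1}\times Z\subseteq R$ for some sets $X_t$, each equal to $\langle a\rangle$ or to $\{b\}$. The pair $(c_{j+1},c)$ is good. Now let $(a,b)$ be a good pair that maximizes $\nu(a,b)$.

By the maximality of $j$, there is $z\in Z$ with $(a,\ldots,a,z)\notin R$. By goodness, $R$ contains a tuple in $\{a,b\}^{j+1}\times\{z\}$. Change its first $j+1$ entries to $a$, one at a time. At some step the tuple leaves $R$. This gives a context $\tau=(i,y)\in\cC(b)\setminus\cC(a)$ with $i\le j+1$, such that $y$ has entries in $\{a,b\}$ up to coordinate $j+1$ and then continues with $z$. Lemma~\ref{lem:move} gives a switch $\eps=(a,u)$ with $\tau\in\cC(u)$ and $\nu(u,b)>\nu(a,b)$.

If $\eps\notin\cE$, then $\langle u\rangle=\langle a\rangle$, so $(u,b)$ is good. If $\eps\in\cE$, start from $\partial^i_\eps f(y)=1$. By (P2), the value remains $1$ after every entry $a$ up to coordinate $j+1$ is changed to $u$. By (P1), it remains $1$ when the other entries up to coordinate $j+1$ vary over $\langle b\rangle$ and $z$ varies over $Z$. Putting $u$ in coordinate $i$ shows that $(b,u)$ is good. Since $\nu$ is symmetric, both cases contradict the choice of $(a,b)$.
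\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Switches exist by Lemma~\ref{lem:move}. Lemma~\ref{lem:reverse} then gives a nonzero second difference of $f$, so $d\ge2$.

Take the nonzero $d$-fold difference in Fact~\ref{fact:core}(iii). By Lemma~\ref{lem:move}, each operator $\partial^i_{(a,b)}$ is a telescoping sum of differences along switches. After expanding, some $d$-fold difference along switches $\eps_1,\ldots,\eps_d$ is nonzero. Any two of these switches interact, since otherwise that difference would vanish. Let $\cE$ be their common class. This proves (ii).

Reversing a switch changes the sign of a difference. Hence, if $\eps$ and $\eps'$ interact, each of $\eps,\bar\eps$ attracts at least one of $\eps',\bar\eps'$. Let $\eps_0\in\cE$ attract $\bar\eps_0$. Following a chain of interactions, we can join every member of $\cE$ to $\eps_0$ or $\bar\eps_0$ by a path of attractions. This proves (i).
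\end{proof}

\section{Embedding Polynomials}\label{sec:embedding}

Fix a constant $r$. Consider $r$ \emph{registers}, each consisting of $N$ Boolean \emph{unknowns}. Each register is divided into consecutive \emph{segments} of length at most $L$. A vector $\xi\in\{0,1\}^{rN}$ is \emph{local} if, in each register, all its ones lie in one segment. In particular, the zero vector is local. By a \emph{monomial} we mean a product of between $1$ and $d$ unknowns from distinct registers.

The following theorem turns maximization over local vectors into a formula. Hidden constants in this section depend only on $R$ and $r$. The parameter $B$ will later be used to avoid repeated constraints.

\begin{theorem}[Embedding]\label{thm:embedding}
There are positive integers $C$ and $\gamma$, depending only on $R$ and $r$, for which the following holds. Let $B$ and $H$ be positive integers, and put $T=HL^2$. On a common set of $O(BN)$ variables, there are a formula $\Phi_0$ and formulas $\Phi_{\mu,c}$, one for each monomial $\mu$ and integer $|c|\le H$. There are also integers $\kappa_0$ and $\kappa_{\mu,c}$ with $|\kappa_{\mu,c}|=O(H)$. For every $F=\sum_\mu c_\mu\mu$ with integer coefficients $|c_\mu|\le H$, the formula $\Phi=\Phi_0+\sum_\mu\Phi_{\mu,c_\mu}$ has these properties.
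\begin{enumerate}
\item $\OPT(\Phi)=\kappa_0+\sum_\mu\kappa_{\mu,c_\mu}+\gamma\max_{\xi\text{ local}}F(\xi)$.
\item Every term has at most $d$ variables, and every variable occurs in $O(BTN^{d-1})$ terms.
\item For $2\le j\le d$, every set of $j$ variables is the support of at most $\lceil CTN^{d-j}/B\rceil$ terms.
\end{enumerate}
\end{theorem}

Fix $\cE$ as in Theorem~\ref{thm:structure}. Each variable will have a \emph{type} $(a,b)\in\cE$. An assignment is \emph{typed} if every variable takes one of the two values of its type. We then identify the variable with a bit, reading $a$ as $0$ and $b$ as $1$. A formula \emph{realizes} a function of these bits if, on typed assignments, its value equals that function plus a constant.

For a variable $v$ of type $(a,b)$, a context in $\cC(b)\setminus\cC(a)$ gives a term of value $v$. A context in $\cC(a)\setminus\cC(b)$ gives one of value $1-v$. Thus any integer linear function $\sum_v\lambda_vv$ is realized by $\sum_v|\lambda_v|$ unary terms.

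\subsection{Enforcing locality}

Call the elements of $\Sigma=\cE\times\Z_3$ \emph{sorts}. Draw an arc $(\eps,i)\to(\eps',i+1)$ whenever $\eps$ and $\eps'$ attract. This digraph has no loops and no cycles of length two. It is strongly connected. Indeed, the attraction graph is connected and has at least two vertices, so any walk in it can be lengthened by two, and hence given any length modulo three.

A \emph{node} is a group of $|\Sigma|B$ variables, one for each sort and each \emph{index} $\beta\in[B]$. A variable of sort $(\eps,i)$ has type $\eps$. For each unknown, create two nodes $x$ and $x'$, which together form its \emph{cell}. If the unknown lies in the $b$th segment of its register, give $x$ level $2b-1$ and $x'$ level $2b$.

An ordered pair $(u,v)$ of variables from the same register is a \emph{link} if there is an arc from the sort of $u$ to the sort of $v$, and either they lie in the same node or $u$ has smaller level. Each unordered pair carries at most one link. A link is \emph{broken} if $u=0$ and $v=1$. A set of variables is \emph{uniform} if all its bits are equal, and we identify a uniform node with its common bit.

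\begin{lemma}\label{lem:links}
Consider a typed assignment with $P$ broken links and $s$ nonuniform cells.
\begin{enumerate}
\item If $P=0$, then all nodes are uniform, and the differences $x-x'$ form a local vector. Every local vector arises in this way.
\item If $P>0$, then $s^2=O(L^2P/B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a nonuniform union of nodes. We claim that there is an arc $\sigma\to\sigma'$ such that the set $Y_0$ of zeros of sort $\sigma$ in $Y$ and the set $Y_1$ of ones of sort $\sigma'$ in $Y$ are nonempty, and one of them has size at least $B/2$. Choose a majority bit in $Y$ for each sort. If both bits are chosen, strong connectivity gives an arc from a sort with majority $0$ to a sort with majority $1$. If all majorities are $0$, take an arc into the sort of any variable with bit $1$. If all are $1$, take an arc out of the sort of any variable with bit $0$. This proves the claim.

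By the claim, a nonuniform node contains at least $B/2$ broken links. A uniform node with bit $0$ and a uniform node of larger level with bit $1$, in the same register, have at least $B^2$ broken links between them. If neither situation occurs, no link is broken. Hence $P>0$ implies $P\ge B/2$. Also, $P=0$ holds exactly when all nodes are uniform and their bits do not increase with the level in any register.

In the latter case, each $x-x'$ is $0$ or $1$. If it is $1$ somewhere in segment $b$, then all levels below $2b-1$ in that register hold ones and all levels above $2b$ hold zeros. The differences therefore vanish in the other segments. Conversely, to obtain a given vector supported in segment $b$, write it on level $2b-1$, with ones on all smaller levels and zeros on all larger levels. This proves (i).

For (ii), apply the claim to each segment whose cells have a nonuniform union $Y$. Label the segment by its register, the arc, and a choice of which of $Y_0,Y_1$ is large. There are at most $2r|\Sigma|^2$ labels. If two segments have the same label, then $Y_0$ of the earlier one and $Y_1$ of the later one span at least $B/2$ broken links. Let $t$ be the largest number of segments with one label. Then
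\[
P\ge\frac B2\max\left\{1,\binom t2\right\}\ge\frac{Bt^2}8,
\qquad\text{while}\qquad s\le2r|\Sigma|^2\,tL.\qedhere
\]
\end{proof}

\subsection{Realizing monomials}

We next realize each monomial with either sign. The gadget must also be controlled on assignments that break links.

\begin{lemma}\label{lem:monomial}
For each $e\in[d]$, there is a positive integer $\gamma_e$, depending only on $R$, with the following property. Take a monomial with cells $(x_1,x_1'),\ldots,(x_e,x_e')$, a sign $\pm$, and an index $\beta$. There is a formula with $O(1)$ terms, on variables of index $\beta$ in these cells, that realizes an integer function $h$ such that:
\begin{enumerate}
\item If all $2e$ nodes are uniform, then $h=\pm\gamma_e\prod_t(x_t-x_t')$.
\item Always $|h|=O(1)$, and $h=0$ if fewer than $\min\{e,2\}$ of the cells are nonuniform.
\item Each nonunary term has exactly one variable from each cell, and these terms have distinct supports.
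\end{enumerate}
\end{lemma}

\begin{proof}
For $e=1$, take $\gamma_1=1$ and $h=\pm(v-v')$, where $v\in x_1$ and $v'\in x_1'$ have index $\beta$.

Let $e\ge2$. Theorem~\ref{thm:structure}(ii) implies $\partial^{i_1}_{\eps_1}\cdots\partial^{i_e}_{\eps_e}f\not\equiv0$. Fix the other $k-e$ coordinates to constants at which this difference is nonzero, and restrict coordinate $i_t$ to the switch $\eps_t$. The result is a Boolean function $g(w_1,\ldots,w_e)$. Its multilinear expansion has integer coefficients, and the coefficient $\hat g$ of $w_1\cdots w_e$ is nonzero. Put $\gamma_e=|\hat g|$.

Let $z_t^0\in x_t$ and $z_t^1\in x_t'$ be the variables of sort $(\eps_t,0)$ and index $\beta$. Define $\bar z_t^0$ and $\bar z_t^1$ in the same way with sort $(\bar\eps_t,0)$. For $\omega\in\{0,1\}^e$, write $z^\omega=(z_1^{\omega_1},\ldots,z_e^{\omega_e})$. By multilinearity,
\[
\sum_\omega(-1)^{|\omega|}g(z^\omega)=\hat g\prod_t(z_t^0-z_t^1).
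\]
Hence $\pm\gamma_e\prod_t(z_t^0-z_t^1)=\sum_\omega\chi_\omega\,g(z^\omega)$ for suitable signs $\chi_\omega\in\{-1,1\}$. Each $g(z^\omega)$ is the value of a term. It remains to deal with the negative signs.

Let $G_\omega$ be the sum of $g(w)$ over the $2^e$ ways of choosing each $w_t$ to be $z_t^{\omega_t}$ or $1-\bar z_t^{\omega_t}$. Each summand is the value of a term, because $\bar z_t^{\omega_t}$ has the reversed type. Put $\delta_t=z_t^{\omega_t}-\bar z_t^{\omega_t}$. Summing $\prod_{t\in J}w_t$ over these choices gives $2^{e-|J|}\prod_{t\in J}(1+\delta_t)$. Thus $G_\omega$ is an integer multilinear polynomial in $\delta_1,\ldots,\delta_e$. Let $G'_\omega$ be its part of degree at least two, and define
\[
h=\pm\gamma_e\prod_t(z_t^0-z_t^1)+\sum_{\chi_\omega=-1}G'_\omega
=\sum_{\chi_\omega=1}g(z^\omega)+\sum_{\chi_\omega=-1}\bigl(G'_\omega-g(z^\omega)\bigr).
\]
Each $G'_\omega-g(z^\omega)$ is a sum of $2^e-1$ terms, an integer linear function, and a constant. The second expression therefore shows that $h$ is realized by $O(1)$ terms satisfying (iii).

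For the other properties, use the first expression. If all nodes are uniform, every $\delta_t$ vanishes, which gives (i). Suppose at most one cell is nonuniform. Since $e\ge2$, some cell is uniform, so the product vanishes. For each $\omega$, at most one $\delta_t$ is nonzero, so $G'_\omega$ vanishes too. The bound $|h|=O(1)$ is immediate, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Put $\gamma=\gamma_1\cdots\gamma_d$. For a monomial $\mu$ of degree $e$, let $\Phi_{\mu,c}$ consist of $|c|\gamma/\gamma_e$ gadgets from Lemma~\ref{lem:monomial} with the sign of $c$. Distribute their indices as evenly as possible over $[B]$. Let $\kappa_{\mu,c}$ be the sum of their additive constants, so that $|\kappa_{\mu,c}|=O(H)$.

The types of a link $(u,v)$ attract. Hence some term with support $\{u,v\}$ has coefficient $\lambda\in\{1,2\}$ on $uv$. Together with $O(1)$ unary terms, it realizes $-\lambda(1-u)v$. For each link, put $K=\lceil CTN^{d-2}/B\rceil$ copies of these terms into $\Phi_0$, where $C\ge\gamma$ is chosen below.

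A variable belongs to $O(BN)$ links, and its cell belongs to $O(N^{d-1})$ monomials. So there is an integer $W=O(BTN^{d-1})$, independent of $F$, that bounds the number of terms so far containing any one variable. For each variable, add to $\Phi_0$ a further $W$ copies of the unary combination that certifies that its type is a switch. Moving a variable into its type gains at least $W$ from these terms and loses at most $W$ from the others. Thus some optimal assignment is typed. On typed assignments, the new terms contribute a constant. Let $\kappa_0$ be the value of $\Phi_0$ on typed assignments with no broken link.

Property (ii) now holds. For (iii), the support of a link lies within one register and carries $K$ terms. The support of a nonunary gadget term meets distinct registers and determines both the monomial and the index. It therefore carries at most $\lceil\gamma H/B\rceil$ terms.

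To prove (i), consider the value of a typed assignment after subtracting $\kappa_0+\sum_\mu\kappa_{\mu,c_\mu}$. If no link is broken, this value is $\gamma F(\xi)$ for the local vector $\xi$ of Lemma~\ref{lem:links}(i), and every local vector occurs. Suppose instead that $P>0$ links are broken and $s$ cells are nonuniform. By Lemma~\ref{lem:monomial}(ii), at most $s+O(s^2N^{d-2})$ monomials have a nonzero gadget. By Lemma~\ref{lem:links}(ii), all gadgets together contribute at most
\[
O(Hs^2N^{d-2})=O(TN^{d-2}P/B),
\]
where the hidden constant does not depend on $C$. The links contribute at most $-KP$. For large enough $C$, the total is at most $0=\gamma F(0)$. Such assignments therefore do not increase the maximum.
\end{proof}

\section{Removing Constants}\label{sec:constants}

We replace constants by the blocks of~\cite[Lemma~4.6]{BPSV26}. Since our formulas need not be satisfiable, we show directly that an optimum has no reason to disturb the blocks. To keep the blocks small, we spread the terms evenly over them.

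\begin{lemma}\label{lem:constants}
There is a positive integer $C'$, depending only on $R$, with the following property. Let $\Psi_1,\Psi_2$ be formulas with at most $m_0$ terms each. Let $M\ge C'$ and $\Lambda\ge1$ be integers with $\Lambda M^k\ge C'm_0$. Using $O(M)$ new variables, one can construct $R$-instances $I_0,I_1,I_2$ such that
\[
\OPT(I_0+I_1+I_2)=|I_0|+\OPT(\Psi_1+\Psi_2).
\]
The instance $I_0$ depends only on $M$ and $\Lambda$ and has $O(\Lambda M^k)$ constraints. For $q\in\{1,2\}$, the instance $I_q$ depends only on $M$ and $\Psi_q$ and has $|\Psi_q|$ constraints.

Suppose also that $\Lambda=1$ and that, for all $j\in[k]$, each set of $j$ variables supports at most $M^{k-j}$ terms of $\Psi_1+\Psi_2$. Then $I_0+I_1+I_2$ is simple. If in addition $R$ is symmetric, no two of its constraints have the same set of variables.
\end{lemma}

\begin{proof}
For $a\in D$, create a block $Z_a=\{z_{a,q,i,t}:q\in\{1,2\},\ i\in[k],\ t\in\Z_M\}$. For every $w\in R$ and all distinct $z_1\in Z_{w_1},\ldots,z_k\in Z_{w_k}$, put $\Lambda$ copies of $R(z_1,\ldots,z_k)$ into $I_0$. If $R$ is symmetric, keep only one ordering of each set $\{z_1,\ldots,z_k\}$.

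Terms of $\Psi_q$ without constants go into $I_q$ unchanged. For $1\le\ell<k$, list the vectors of $\Z_M^\ell$ so that each coset of the subgroup generated by $(1,\ldots,1)$ is consecutive, and repeat this list cyclically. Order the terms of $\Psi_q$ with $\ell$ constants so that terms with equal support are consecutive. Give these terms successive vectors from the list. If a term has constants $a_1,\ldots,a_\ell$ in coordinates $i_1<\cdots<i_\ell$ and receives the vector $t$, replace each $a_h$ by $z_{a_h,q,i_h,t_h}$ and put the result into $I_q$.

The set of variables of such a constraint determines the original support, the number $q$, and the vector $t$. Under the additional hypothesis, terms of $\Psi_q$ with equal support receive different vectors, and terms without constants have distinct supports. Every constraint of $I_1+I_2$ contains an original variable, while no constraint of $I_0$ does. This proves the claims about simplicity.

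Assigning $a$ to all of $Z_a$ shows that the optimum is at least $|I_0|+\OPT(\Psi_1+\Psi_2)$. For the converse, note that each coset takes every value once in each position. Hence each block variable occurs in at most $k^2\lceil m_0/M\rceil$ constraints of $I_1+I_2$.

Take any assignment, and let $\pi(a)$ be a most frequent value on $Z_a$. Call a variable of $Z_a$ \emph{typical} if it has this value. Each block has at least $2kM/|D|$ typical variables. If $C'\ge|D|$, then for any sequence of $\ell\le k$ blocks there are $\Omega(M^\ell)$ different sets formed by choosing distinct typical variables from them. There are two cases.

Suppose $\pi$ is not an endomorphism. Choose $w\in R$ with $\pi(w)\notin R$. Typical variables from $Z_{w_1},\ldots,Z_{w_k}$ violate $\Omega(\Lambda M^k)$ constraints of $I_0$. In this case, reset each $Z_a$ to $a$, which changes $O(M)$ variables.

Otherwise, $\pi$ is an automorphism. Let $z\in Z_a$ have value $\pi(b)$ with $b\ne a$. By Fact~\ref{fact:core}(ii), some $w\in R$ with $w_i=a$ leaves $R$ when $w_i$ is changed to $b$. Put $z$ in coordinate $i$ and typical variables of $Z_{w_j}$ in the coordinates $j\ne i$. This gives $\Omega(\Lambda M^{k-1})$ violated constraints in which $z$ is the only atypical variable. In this case, reset each $Z_a$ to $\pi(a)$.

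In both cases, the reset satisfies all of $I_0$ and gains $\Omega(\Lambda M^{k-1})$ constraints there per changed variable. It loses at most $k^2\lceil m_0/M\rceil$ other constraints per changed variable. For large enough $C'$, the gain is at least the loss. After applying an automorphism to the whole assignment, we obtain an optimum that assigns $a$ to all of $Z_a$ for every $a$. This proves the equality.
\end{proof}

\section{Exact-CSP}

We can now state and prove the characterization.

\begin{theorem}[Multi-pass $\Exact$]\label{thm:main}
Let $R\subseteq D^k$, and suppose $\core(R)$ has degree $d\ge1$. Fix a constant $c_0\ge k$. For sufficiently large $n$ and all $m$ with $n^d\le m\le n^{c_0}$, the following hold for $\Exact(R)$ on $n$ variables and at most $m$ constraints.
\begin{enumerate}
\item A deterministic one-pass algorithm uses $O(n^d\log(2m/n^d))$ bits.
\item For every $p\ge1$, every randomized $p$-pass algorithm uses $\Omega(n^d\log(2m/n^d)/p)$ bits.
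\item If $m\le n^k$, the lower bound holds on simple instances. If in addition $R$ is symmetric, it holds when no two constraints have the same set of variables.
\end{enumerate}
The hidden constants depend only on $R$ and $c_0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Pass to the core. As in~\cite[Lemma~7.2]{BPSV26}, the number of satisfied constraints is an integer combination of $Q=\Theta(n^d)$ products of at most $d$ indicators $\one[x=a]$. Each constraint changes $O(1)$ coefficients by $O(1)$. The coefficients $c_1,\ldots,c_Q$ therefore always satisfy $\sum_i|c_i|=O(m)$. Store them in a fixed order, using a self-delimiting code. By concavity, this takes
\[
O\Bigl(\sum_i\log(2+|c_i|)\Bigr)=O\bigl(Q\log(2+m/Q)\bigr)=O\bigl(n^d\log(2m/n^d)\bigr)
\]
bits. Trying all assignments at the end takes $O(n+\log m)$ further bits.
\end{proof}

\subsection{A polynomial for disjointness}

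The next lemma packs $\log L$ elements of a disjointness instance into each of $N^d$ coefficients. We use the terminology of Section~\ref{sec:embedding}.

\begin{lemma}\label{lem:disj}
Let $d\ge2$, let $L=2^\ell\ge2$ divide $N$, and put $U=[N]^{d-1}\times[N]\times[\ell]$. There are $d+7$ registers with segments of length at most $L$, an integer $\theta$, and a partition of the monomials into two parts, with the following property. For all $A_1,A_2\subseteq U$, there is a combination $F$ of monomials, with integer coefficients of magnitude $O(L^2)$, such that
\[
\max_{\xi\text{ local}}F(\xi)=\theta\quad\Longleftrightarrow\quad A_1\cap A_2\ne\varnothing.
\]
For $q\in\{1,2\}$, the coefficients in part $q$ depend only on $A_q$.
\end{lemma}

\begin{proof}
Call a register a \emph{pointer} if its segments have length one, and a \emph{window} if they have length $L$. In a local vector, a pointer is either empty or has a single $1$, whose position we call its value. We represent a function $\varphi$ of the values of $e$ pointers $\xi_1,\ldots,\xi_e$ by the polynomial
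\[
\sum_{t_1,\ldots,t_e\in[N]}\varphi(t_1,\ldots,t_e)\,\xi_{1,t_1}\cdots\xi_{e,t_e}.
\]

There are $d+1$ shared pointers, with values $u=(u_1,\ldots,u_{d-1})$, $j$, and $i$. Each player $q$ also has a private pointer with value $c$ and two private windows $y,y'$. Let $\seg(c)\subseteq[N]$ be the segment of length $L$ containing $c$, and let $v(c)=c\bmod L$. Choosing $c$ amounts to choosing a segment and a number in $\{0,\ldots,L-1\}$.

For $t\in[N]$, let $a(u,t)\in\{0,\ldots,L-1\}$ be the number whose $h$th binary digit is $1$ exactly when $(u,t,h)\in A_q$. Regard all digits beyond the $\ell$th as zero. Define
\begin{align*}
F_q={}&\sum_{t\in[N]}\bigl(a(u,t)-v(c)\bigr)(y_t-y_t')
-L\sum_{t\in[N]}\bigl(\one[t\notin\seg(c)]+\one[t=j]\bigr)(y_t+y_t')\\
&-\sum_{t\in\seg(c)}|a(u,t)-v(c)|\;-\;\one[j\notin\seg(c)]\;-\;\one[\text{digit $i$ of $v(c)$ is $0$}].
\end{align*}
In the first line, $a(u,t)$ is represented as a function of the $d-1$ pointers $u$, while $v(c)$ and the two indicators are functions of one pointer each. The three expressions in the second line are functions of $(u,c)$, $(j,c)$, and $(i,c)$. Thus $F_q$ is a combination of monomials of degree at most $d$, each containing a private unknown of player $q$. The coefficients have magnitude at most $2L$ on monomials that involve a window, and at most $L^2$ on the others.

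Fix nonempty pointers and maximize over $y,y'$. If $t\notin\seg(c)$ or $t=j$, then both $y_t$ and $y_t'$ have negative coefficients, since $|a(u,t)-v(c)|<L$. For every other $t$, the best choice of $(y_t,y_t')$ contributes $|a(u,t)-v(c)|$. This optimal choice is supported in $\seg(c)$, so it is local. We obtain
\[
\max_{y,y'}F_q=-\one[j\in\seg(c)]\,|a(u,j)-v(c)|-\one[j\notin\seg(c)]-\one[\text{digit $i$ of $v(c)$ is $0$}].
\]
This is at most zero, and some $c$ makes it zero exactly when $(u,j,i)\in A_q$. The two players have disjoint private registers. Hence, over local vectors with nonempty pointers, the maximum of $F_1+F_2$ is zero if $A_1\cap A_2\ne\varnothing$ and negative otherwise.

It remains to exclude empty pointers. On any local vector, $O(L)$ of the monomials of $F_1+F_2$ that involve a window are nonzero, and $O(1)$ of the others are. Thus $|F_1+F_2|<W$ for an integer $W=O(L^2)$ independent of the inputs. Let $F$ be $F_1+F_2$ plus $W$ times the sum of all unknowns in the $d+3$ pointers, and put $\theta=(d+3)W$. If some pointer is empty, then $F<\theta$. Otherwise, $F=\theta+F_1+F_2$. Finally, put the monomials containing a private unknown of player $2$ in part $2$, and all others in part $1$.
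\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
By Fact~\ref{fact:core}(i), we may assume that $R$ is a core. Then $d\ge2$ by Theorem~\ref{thm:structure}.

\emph{Parameters.}
Put $\lambda=\min\{m/n^d,\sqrt n\}$, and let $L$ be the largest power of two that is at most $2\lambda^{1/4}$. Then $L\ge2$ and $L>\lambda^{1/4}$. Since $m\le n^{c_0}$, we have $\log L=\Omega(\log(2m/n^d))$. Let $N$ be the largest multiple of $L$ that is at most $\delta n$, for a small constant $\delta>0$. We take $n$ large in terms of $\delta$, so $N\ge\delta n/2$. Until $\delta$ is chosen, hidden constants do not depend on it.

Given $A_1,A_2\subseteq U$, take $F$ from Lemma~\ref{lem:disj}. Apply Theorem~\ref{thm:embedding} with $r=d+7$ and with $H$ a fixed constant multiple of $L^2$. Then $T=O(L^4)=O(\lambda)$. Choose $B$ to be a constant, depending only on $R$, such that $B\ge CT$ when $L=2$.

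Alice forms $\Psi_1$ from $\Phi_0$ and the formulas $\Phi_{\mu,c_\mu}$ with $\mu$ in part $1$. Bob forms $\Psi_2$ from those with $\mu$ in part $2$. The formula $\Psi_1+\Psi_2$ has $O(N)$ variables and at most $m_0=O(TN^d)$ terms, where $m_0$ is independent of the inputs. Each set of $j\le d$ variables supports $O(TN^{d-j})$ terms, and larger sets support none.

\emph{The instance.}
We now apply Lemma~\ref{lem:constants}. If $m>n^k$, take $M=C'$ and $\Lambda=m_0$.

If $m\le n^k$, put $\rho=(TN^d)^{1/k}$. When $d<k$, we have $T=O(\sqrt n)$, so $T\le N$ for large $n$. When $d=k$, we have $m=n^k$, so $L=2$ and $T=O(1)$. In either case, $\rho=O(N)$. Take $\Lambda=1$ and $M=\lceil C''\rho\rceil$ for a large constant $C''$, so that $M\ge C'$ and $M^k\ge C'm_0$. For $j<k$, each set of $j$ variables supports
\[
O(TN^{d-j})=O(\rho^k/N^j)=O(\rho^{k-j})
\]
terms, which is at most $M^{k-j}$ if $C''$ is large enough. Terms with $k$ variables occur only when $d=k$, and then each support carries at most $\lceil CT/B\rceil=1$ of them. Lemma~\ref{lem:constants} therefore gives the simplicity required in (iii).

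For both choices of $M$ and $\Lambda$, the instance $I=I_0+I_1+I_2$ has $O(N)=O(\delta n)$ variables and $O(TN^d)=O(\delta^dm)$ constraints. Choose $\delta$ so that these numbers are at most $n$ and $m$, and pad with unused variables.

\emph{The protocol.}
Suppose a $p$-pass algorithm uses $S$ bits. Alice holds the prefix $I_0+I_1$ of the stream, and Bob holds the suffix $I_2$. They simulate the algorithm with public randomness by exchanging its state $2p-1$ times. Alice also sends the sum of her numbers $\kappa_{\mu,c_\mu}$, which takes $O(\log n)$ bits. By Theorem~\ref{thm:embedding} and Lemma~\ref{lem:constants},
\[
\OPT(I)=|I_0|+\kappa_0+\sum_\mu\kappa_{\mu,c_\mu}+\gamma\max_{\xi\text{ local}}F(\xi).
\]
With probability at least $2/3$, Bob thus learns the maximum of $F$. Comparing it with $\theta$ decides disjointness. Fact~\ref{fact:disj} gives
\[
(2p-1)S+O(\log n)=\Omega(N^d\log L)=\Omega\bigl(n^d\log(2m/n^d)\bigr),
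\]
and the lower bound follows.
\end{proof}

\section{Conclusion and Open Questions}

For every finite relation whose core has positive degree, storing the coefficients of the objective is optimal up to a constant factor in the range $n^d\le m\le n^{O(1)}$. This remains true against randomized algorithms with any constant number of passes. Three questions remain.

\begin{itemize}
\item What is the right dependence on a growing number of passes? The algorithm of Theorem~\ref{thm:main}(i) is also a one-way protocol, so our bound on two-party communication is tight. We do not know a streaming algorithm whose space decreases as $1/p$.
\item Which constraint languages with several relations obey the same bounds? Minimum $s$--$t$ cut shows that some do not, at least on simple instances.
\item What is the multi-pass complexity of satisfiability and of approximate minimization, the other two objectives of~\cite{BPSV26}, over arbitrary finite domains? Our gadgets violate many constraints even at the optimum, so they do not apply to those objectives.
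\end{itemize}

\end{document}
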